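# Counting points on log Fano threefolds without the minimal model program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gongyo, Nakamura and Tanaka proved that a threefold of Fano type over $\mathbb F_q$ has $1 \bmod q$ rational points if the characteristic exceeds five. Their proof rests on the three-dimensional minimal model program and on Witt vector cohomology of singular varieties. We give a short proof that uses neither and works in every characteristic. The main tool is an elementary extension lemma for the Cartier operator.

## 1. Introduction

**Theorem 1.** *Let $X$ be a normal, geometrically connected projective threefold over a finite field $\mathbb F_q$ of characteristic $p$. Suppose there is an effective $\mathbb Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. Then*
$$\#X(\mathbb F_q)\equiv 1\pmod q .$$

**Previous work.** Esnault [Es] proved this congruence for smooth Fano varieties. For $p>5$, Theorem 1 is the main theorem of Gongyo–Nakamura–Tanaka [GNT, Theorem 1.2]. They show that klt threefolds are $W\mathcal O$-rational and that threefolds of Fano type are rationally chain connected. Both halves use the threefold minimal model program (MMP).

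Hacon–Witaszek [HW1] and Kollár [Ko2] simplified the MMP needed for the local half and extended it to all $p$. The full MMP was extended to $p=5$ in [HW2]. For $p>5$, klt threefolds are now known to have rational singularities, again by the MMP [ABL, BK]. Jovinelly–Lehmann–Riedl [JLR] prove rational chain connectedness without the MMP, but under the stronger hypothesis of global $F$-regularity.

**What is new.** The proof below uses no flips and no cone, contraction, base point free or termination theorem for threefolds. It uses no $p$-adic cohomology beyond Esnault's theorem for smooth varieties, which [GNT] also uses. To my knowledge it is the first proof without the threefold MMP, and the cases $p=2,3$ are new.

We do not reprove the Witt vector statements or the rational chain connectedness theorem of [GNT]. We bypass them with two facts about one suitable resolution $\pi:Y\to X$.

* Every fibre of $\pi$ over a rational point has $1\bmod q$ points (Theorem 4). We order its components by their log canonical thresholds. The first contributes $1$ and each later one contributes $0$.
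* Geometrically, $\mathrm{CH}_0(Y)=\mathbb Z$ (Theorem 7), so Esnault's theorem applies to $Y$.

**Sources of the ideas.** Our extension arguments adapt the induction of Siu and Păun [Si, Pa]. The Cartier operator takes the place of analytic extension, as in Schwede's work [Sc]. Playing extension against exceptional divisors is Shokurov's idea of saturation [Sh]. In characteristic zero, Hacon–McKernan [HM] used extension theorems to produce rational curves on fibres of resolutions.

## 2. Tools

Besides classical surface theory, Serre and Fujita vanishing, and the Lefschetz trace formula, we quote five results. In (C), (M) and (Q) the ground field is algebraically closed.

**(R) Resolution** [CP, CJS]. A quasi-projective threefold over a perfect field has a projective resolution. Any nonzero ideal on a smooth threefold can be made invertible by blowing up smooth centres, so that its zero set and the exceptional divisors together have simple normal crossings (snc).

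**(C) Connectedness on surfaces** [Ta, Theorem 5.2]. Let $B$ be an effective $\mathbb Q$-divisor on a smooth projective surface $S$ with $-(K_S+B)$ ample. Then the non-klt locus of $(S,B)$ is empty or connected.

**(M) Bend and break** (Miyaoka–Mori; see [Ko1, II.5.8]). Let $V$ be a projective threefold, smooth along a curve $\Gamma$ with $K_V\cdot\Gamma<0$, and let $P$ be nef. Then each point of $\Gamma$ lies on a rational curve $R$ with $P\cdot R\le 6(P\cdot\Gamma)/(-K_V\cdot\Gamma)$.

On a smooth $V$, a divisor that is not pseudoeffective is negative on a covering family of curves ([BDPP]; see [FL, Theorem 2.22] for all characteristics). So if $\varepsilon>0$ and $P+\varepsilon K_V$ is not pseudoeffective, a general point of $V$ lies on a rational curve $R$ with $P\cdot R<6\varepsilon$.

**(Q) The rational quotient** (Campana, Kollár–Miyaoka–Mori; see [Ko1, IV.5.2]). A smooth projective variety $Y$ over an uncountable field has a dense open subset $Y^\circ$ with a proper surjection $Y^\circ\to Z$ whose fibres are rationally chain connected, such that every rational curve meeting a very general fibre lies in that fibre.

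**(E) Esnault's theorem** [Es, Theorem 1.1 and the trace formula argument there]. Let $Y$ be smooth, projective and geometrically connected over $\mathbb F_q$. If $\mathrm{CH}_0(Y_k)=\mathbb Z$ for an uncountable algebraically closed field $k\supset\mathbb F_q$, then $\#Y(\mathbb F_q)\equiv1\pmod q$. (Her hypothesis is over $\overline{\mathbb F_q(Y)}$. It follows from ours, because Chow groups inject under extensions of algebraically closed fields.)

### Good resolutions

Let $(X,\Delta)$ be a quasi-projective klt threefold over a perfect field. For a projective resolution $\pi:Y\to X$ write
$$K_Y+\Delta_Y=\pi^*(K_X+\Delta).$$
All coefficients of $\Delta_Y$ are less than $1$. Call $\pi$ *good* if there is an effective $\mathbb Q$-divisor $G$ such that $-G$ is $\pi$-ample and $\operatorname{Supp}G$ is an snc divisor containing $\operatorname{Supp}\Delta_Y$.

Every projective resolution is dominated by a good one. Indeed, it is the blow-up of an ideal, so it carries an effective divisor $G_0$ with $-G_0$ relatively ample. Apply (R) to $G_0\cup\operatorname{Supp}\Delta_Y$. A large multiple of the pullback of $G_0$, plus a suitable effective exceptional divisor, is relatively anti-ample. A small perturbation gives it the required support.

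In the same way we can make finitely many given nonzero ideals invertible, with zero sets in $\operatorname{Supp}G$. In particular, we can make the strict transform of a given prime divisor smooth.

### The Cartier operator

Let $Y$ be smooth over an algebraically closed field of characteristic $p$, and let $F$ be the absolute Frobenius. The Cartier operator $C$ is an additive map on rational top forms with $C(f^p\eta)=fC(\eta)$. It gives a surjection $F_*\omega_Y\to\omega_Y$, and it commutes with the residue along a smooth divisor. In formal coordinates, with $Q=p^e$ and $\frac{dx}{x}=\bigwedge_i\frac{dx_i}{x_i}$,
$$
C^e\Big(x^u\frac{dx}{x}\Big)=
\begin{cases}x^{u/Q}\,\frac{dx}{x}&\text{if $Q$ divides every $u_i$,}\\ 0&\text{otherwise.}\end{cases}\tag{1}
$$

For a smooth divisor $S\subset Y$ and a divisor $L$ on $Y$, we write $H^0(S,L)=H^0(S,\mathcal O_Y(L)|_S)$. A section *lifts* if it is the restriction of an element of $H^0(Y,L)$.

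## 3. An extension lemma

**Lemma 2.** *Over an algebraically closed field of characteristic $p$, let $Y$ be a smooth variety, projective over an affine variety. Let $S$ be a prime divisor and $B$ an effective $\mathbb Q$-divisor not containing $S$, with $S+B$ of snc support. Let $M$ be an integral divisor such that*

* *$A=M-(K_Y+S+B)$ is ample, and*
* *$|M|$ has no base point on $S\cap\operatorname{Supp}\lfloor B\rfloor$.*

*Then for each $r\ge1$ there is a very ample divisor $L$ such that, for every $j\ge0$ and every product $\sigma$ of $j$ elements of $H^0(S,rM)$, the space $\sigma H^0(S,L)$ lifts to $H^0(Y,L+jrM)$.*

*Proof.* Fix $Q=p^e$ so large that the integral divisor
$$N=K_Y+S+Q(M-K_Y-S)-\lfloor QB\rfloor=K_Y+S+QA+\{QB\}$$
is generated by global sections $s_1,\dots,s_a$. By (1), $C^e$ maps $F^e_*\mathcal O_Y(N)$ onto $\mathcal O_Y(M-\lfloor B\rfloor)$, and it preserves vanishing along $S$. Indeed, along a component of $B$ with coefficient $b$, the exponents $u>Qb$ go onto the exponents $u>b$. Along $S$, each of the conditions $u\ge0$ and $u>0$ is preserved.

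Choose $t_1,\dots,t_c\in H^0(Y,M)$ with no common zero on $S\cap\operatorname{Supp}\lfloor B\rfloor$, and define
$$
\Phi:(F^e_*\mathcal O_Y)^{a}\oplus\mathcal O_Y^{\,c}\to\mathcal O_Y(M),\qquad
\Phi(g,h)=\sum C^e(s_ig_i)+\sum t_ih_i .
$$
It induces a surjection $\Phi_S:(F^e_*\mathcal O_S)^a\oplus\mathcal O_S^{\,c}\to\mathcal O_S(M)$.

Put $L_i=L+iM$. By Serre vanishing, we can choose $L$ very ample so that $H^0(S,L)$ lifts and, for $0\le i<r$, both maps
$$
\Phi_S:H^0(S,QL_i)^a\oplus H^0(S,L_i)^c\to H^0(S,L_{i+1}),\qquad
H^0(S,L_i)^{\otimes Q}\to H^0(S,QL_i)
$$
are surjective. (Apply it to $\mathcal O_Y(-S)$, to $\ker\Phi_S$, and to the ideal of the diagonal in $S^Q$.)

Suppose that $\sigma\in H^0(S,jrM)$, that $0\le i<r$, and that $\sigma H^0(S,L_i)$ lifts. By the second surjection, $\sigma^QH^0(S,QL_i)$ lifts. Since
$$\sigma\,\Phi_S(g,h)=\Phi_S(\sigma^Qg,\sigma h)$$
and $\Phi_S$ is induced by $\Phi$, the first surjection shows that $\sigma H^0(S,L_{i+1})$ lifts.

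Thus if $\sigma H^0(S,L)$ lifts, then so does $\sigma H^0(S,L_r)$. The latter contains $\sigma\tau H^0(S,L)$ for every $\tau\in H^0(S,rM)$. The lemma follows by induction on $j$. ∎

## 4. The fibres of a resolution

Fix a prime $\ell\ne p$.

**Proposition 3.** *Over an algebraically closed field of characteristic $p$, let $\pi:Y\to X$ be a projective resolution of a normal affine threefold. Let $\Theta$ be a $\mathbb Q$-divisor with snc support such that $\pi_*\Theta\ge0$ and $-(K_Y+\Theta)$ is ample. Let $S$ be a component of coefficient $1$ that maps to a point and meets no other component of coefficient $1$. Let $D$ be the reduced curve cut on $S$ by the components of coefficient greater than $1$.*

*Then $S$ is birationally ruled, $D$ is empty or connected, and the restriction $H^1(S,\mathbb Q_\ell)\to H^1(D,\mathbb Q_\ell)$ is an isomorphism.*

*Proof.* Write $\Theta=S+B-E$, where $S,B,E$ are effective and pairwise without common components. Then $E$ is $\pi$-exceptional.

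**Step 1: we may assume that $E$ misses $D$.** A point of $D\cap E$ lies on $S$ and on exactly two other components, with coefficients $u>1$ and $v<0$. Blow up the double curve of these two components through that point. Give the exceptional divisor the coefficient $w=u+v-1+\epsilon$. For small rational $\epsilon>0$, the new $-(K_Y+\Theta)$ is ample, $w\neq1$, and $\epsilon<-v$.

If $0\le w<1$, the point of $D\cap E$ disappears. Otherwise it is replaced by one new point:

* if $w>1$, the new coefficients are $(w,v)$, with $w<u-1$;
* if $w<0$, they are $(u,w)$, with $w>v+(u-1)$.

The first alternative can occur only finitely often. While $u$ is fixed, so can the second. Hence the process ends.

Each step blows up $S$ at smooth points of $D$ and replaces $D$ by its strict or total transform. This does not affect the conclusion.

**Step 2: $\kappa(S,E|_S)=0$.** Apply Lemma 2 to $M=\lceil E\rceil$ and the boundary $B+\lceil E\rceil-E$. The integral part of this boundary cuts out $D$ on $S$, so the hypotheses hold by Step 1. Fix $r$, and let $L$ be given by the lemma.

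Since $M$ is exceptional, the spaces $H^0(Y,L+nM)$ form an increasing sequence of submodules of the finitely generated module $H^0(X,\mathcal O_X(\pi_*L))$. The sequence stabilizes, so the restrictions of these spaces to $S$ have bounded dimension.

If $h^0(S,rM)\ge2$, then by Lemma 2 the restriction of $H^0(Y,L+jrM)$ has dimension at least $j+1$ for every $j$. This is impossible, so $h^0(S,rM)=1$ for all $r$.

**Step 3: contracting $E|_S$.** From now on we work on $S$ and drop the restriction signs. Adjunction gives
$$K_S+B+A\equiv E$$
with $A$ ample. The effective divisors $B$ and $E$ have no common component, and $\kappa(E)=0$. The non-klt locus of $(S,B)$ is $D$, which misses $E$.

Suppose $E\ne0$. If $E$ were nef, then for divisible $n$ Riemann–Roch would give
$$h^0(nE)\ge\tfrac12n(n-1)E^2+\tfrac12n(A+B)\cdot E-O(1)\longrightarrow\infty .$$
So some component $\Gamma$ of $E$ has $E\cdot\Gamma<0$. Then $\Gamma^2<0$ and $K_S\cdot\Gamma\le(K_S+B)\cdot\Gamma<0$. Thus $\Gamma$ is a $(-1)$-curve disjoint from $D$.

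Let $\mu$ be its contraction. Then $\mu_*A$ is ample, $E\ge\mu^*\mu_*E$, and $K_S+B\ge\mu^*\mu_*(K_S+B)$. So all the properties above pass to the contracted surface. Repeating this, we may assume that $E=0$, that is, that $-(K_S+B)$ is ample.

**Step 4: conclusion.** Now $K_S$ is not pseudoeffective, so $S$ is birationally ruled. By (C), $D$ is empty or connected.

Suppose $S$ is rational. Then $H^1(D,\mathcal O_D)$ embeds in $H^2(S,-D)=H^0(S,K_S+D)^\vee$, which vanishes because $D\le B$. So $D$ is empty or a tree of rational curves, and both groups in the statement are zero.

Otherwise there is a ruling $g:S\to Z$ over a curve of positive genus. We claim that $D$ dominates $Z$. Pull back along a connected étale cover of $Z$ of large degree. On the resulting surface $S'$, the divisor $-(K_{S'}+B'+H_1+H_2)$ is ample, where $H_1,H_2$ are distinct fibres. If $D$ were vertical or empty, the non-klt locus of $(S',B'+H_1+H_2)$ would be disconnected. This contradicts (C) and proves the claim.

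Since $B$ has degree less than $2$ on a fibre of $g$, the horizontal part of $D$ is a section. The fibres of $g$ are trees of rational curves, so $D$ is this section with rational trees attached, each at one point. Hence $H^1(S,\mathbb Q_\ell)$ and $H^1(D,\mathbb Q_\ell)$ are both identified with $H^1(Z,\mathbb Q_\ell)$ by pullback. ∎

**Theorem 4.** *Let $(X,\Delta)$ be a quasi-projective klt threefold over $\mathbb F_q$, and let $x\in X(\mathbb F_q)$. Let $\pi:Y\to X$ be a good resolution with $\mathfrak m_x\mathcal O_Y=\mathcal O_Y(-W)$ and $\operatorname{Supp}W\subset\operatorname{Supp}G$. Then*
$$\#\pi^{-1}(x)(\mathbb F_q)\equiv1\pmod q .$$

*Proof.* We may assume that $X$ is affine. Write
$$G=\sum c_iS_i,\qquad \Delta_Y=\sum(1-a_i)S_i,\qquad a_i,c_i>0,$$
and put $t_i=a_i/c_i$. As $-W$ is $\pi$-nef, we may add a large multiple of $W$ to $G$. After perturbing the $c_i$ and renumbering, we then have
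$$t_1<t_2<\cdots,\qquad \pi^{-1}(x)=S_1\cup\dots\cup S_m .$$

For $i\le m$, put $D_i=S_i\cap(S_1\cup\dots\cup S_{i-1})$ and $\Theta_i=\Delta_Y+t_iG$. The coefficient of $S_j$ in $\Theta_i$ is $1+c_j(t_i-t_j)$. Also $\pi_*\Theta_i\ge0$, and $-(K_Y+\Theta_i)$ is ample. So Proposition 3 applies to each geometric component $S$ of the smooth surface $S_i$, with $D=S\cap D_i$.

Build the geometric fibre by adding these components in order. Each meets the preceding union in an empty or connected set, so no step joins two connected components. The final union is connected, by Zariski's main theorem. Therefore $S_1$ is geometrically irreducible, and $D\ne\emptyset$ at every later step.

If $S_i$ is geometrically reducible, it has no rational point. Otherwise let $\alpha_i\in\mathbb Z$ be the trace of Frobenius on its geometric $H^1$. As $S_i$ is geometrically birationally ruled, $H^2$ is spanned by divisor classes, and $H^3\cong H^1(-1)$. The trace formula gives
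$$\#S_i(\mathbb F_q)\equiv1-\alpha_i\pmod q .$$
By Proposition 3, $\alpha_1=0$. For $i>1$, the curve $D_i$ is geometrically connected and has the same $H^1$ as $S_i$, so $\#D_i(\mathbb F_q)\equiv1-\alpha_i$ too. Hence
$$\#\pi^{-1}(x)(\mathbb F_q)=\#S_1(\mathbb F_q)+\sum_{i=2}^m\#(S_i\setminus D_i)(\mathbb F_q)\equiv1\pmod q .\qquad∎$$

## 5. Zero-cycles on the resolution

In this section the ground field is uncountable and algebraically closed of characteristic $p$. Let $(X,\Delta)$ be a projective klt threefold with $A_X=-(K_X+\Delta)$ ample, and let $\pi:Y\to X$ be a good resolution.

For small rational $\epsilon>0$, the divisor $A=\pi^*A_X-\epsilon G$ is ample. Splitting $\Delta_Y+\epsilon G=B-E$ into positive and negative parts gives
$$K_Y+B+A=E,\qquad\lfloor B\rfloor=0,\qquad E\text{ exceptional}.\tag{2}$$

**Lemma 5.** *There is no surjective morphism from $Y$ to a smooth curve of positive genus.*

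*Proof.* Suppose $Y\to Z$ is one. We may assume its fibres are connected. Pull it back, together with (2), along a connected étale cover $Z'\to Z$, and call the result $f:Y'\to Z'$. Let $H$ be the fibre over a point $z\in Z'$. If the degree of the cover is large, then $A'-2H$ is ample.

Let $U=Z'\setminus\{z\}$, and let $S\subset Y'\times U$ be the graph of $f$ over $U$. On $Y'\times U$, take the divisor $M=\lceil E'\rceil-H$ and the boundary $B'+\lceil E'\rceil-E'$, both pulled back from $Y'$.

This boundary has zero integral part. Its sum with $S$ has snc support, because $S$ is a graph. The divisor required to be ample in Lemma 2 has class $A'-2H$ on each fibre over the affine curve $U$. So Lemma 2 applies. Since $H^0(S,M)\ne0$, it gives a divisor $L$ with $H^0(Y'\times U,L+jM)\neq0$ for all $j$.

Restrict to a general fibre $Y'\times\{u\}$ and intersect with $P^2$, where $P$ is the pullback of $A_X$. As $\lceil E'\rceil\cdot P^2=0$, we get $L\cdot P^2\ge j\,H\cdot P^2$ for all $j$. This is absurd, since $H\cdot P^2>0$. ∎

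A Weil $\mathbb Q$-divisor on $X$ is *big* if it is $\mathbb Q$-linearly equivalent to the sum of an ample and an effective $\mathbb Q$-divisor. The next proof is a variant of the induction in Lemma 2.

**Lemma 6.** *Let $S\subset Y$ be a prime divisor that is not uniruled. Then $S$ is not $\pi$-exceptional. Moreover, every big $\mathbb Q$-divisor $N$ on $X$ is $\mathbb Q$-linearly equivalent to an effective one not containing $\pi(S)$.*

*Proof.* Passing to a higher good resolution, we may assume that $S$ is smooth. Rewrite (2) as
$$K_Y+S+B_0+A=cS+E_0,$$
where $c>0$, the divisors $B_0,E_0$ are effective and do not contain $S$, and $E_0$ is exceptional.

By the classification of surfaces, $\kappa(S)\ge0$. Choose $r$ clearing all denominators and so divisible that there are sections $0\ne\tau\in H^0(S,rK_S)$ and $\beta\in H^0(Y,r(B_0+A))$ with $\beta|_S\ne0$.

Put $L_i=L+i(K_Y+S)$. Choose $L$ so ample that $H^0(S,L)$ lifts and, for $0\le i<r$, the divisor $L_i$ is very ample and
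$$C:H^0(S,K_S+p^{e+1}L_i)\to H^0(S,K_S+p^eL_i)\tag{3}$$
is surjective for all $e\ge0$. This is possible by Fujita vanishing, applied to $\ker(F_*\omega_S\to\omega_S)$.

*Claim. Let $T$ be an effective divisor on $Y$, let $0\ne\sigma\in H^0(S,T)$, and let $0\le i<r$. If $\sigma H^0(S,L_i)$ lifts, then so does $\sigma H^0(S,L_{i+1})$.*

The system $|T+L_i|$ defines a birational map, and it embeds the open subset $\{\sigma\ne0\}$ of $S$. Let $\bar Y$ be the normalization of the image. Let $\mu$ and $g$ be the projections from the normalized graph to $Y$ and $\bar Y$. Then $g$ is an isomorphism over the generic point of the image of $S$. The inclusion $g^*\mathcal O(1)\subset\mu^*\mathcal O(T+L_i)$ is an equality at the generic point of $S$. For large $n$, the sheaf $g_*\mu^*\mathcal O(K_Y+S)\otimes\mathcal O(n)$ is globally generated. So there is a section
$$s\in H^0\big(Y,K_Y+S+n(T+L_i)\big)\quad\text{with }s|_S\ne0 .$$

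Put $\theta=s|_S/\sigma^n$. The sheaf of rational forms $\theta\cdot\mathcal O_S(-nL_i)$ contains $\omega_S(-D)$ for some effective divisor $D$. If $p^a$ exceeds the multiplicity of $D$ at every point, then $C^a$ maps $F^a_*\omega_S(-D)$ onto $\omega_S$, by (1). By Serre vanishing, for $e\gg0$ it maps $H^0(S,K_S-D+p^eL_i)$ onto $H^0(S,K_S+p^{e-a}L_i)$.

Together with (3), this shows that each $u\in H^0(S,L_{i+1})=H^0(S,K_S+L_i)$ equals $C^e(\theta v)$ for some $v\in H^0(S,(p^e-n)L_i)$. Thus
$$\sigma u=C^e\big(s|_S\cdot\sigma^{p^e-n}v\big).$$
For $e\gg0$, the section $v$ is a polynomial in sections of $L_i$. So $\sigma^{p^e-n}v$ has a lift $\tilde v$, and $C^e(s\tilde v)$ lifts $\sigma u$. This proves the claim.

Now put $T_j=jr(cS+E_0)$. Applying the claim $r$ times and then multiplying by $\beta$, we see by induction on $j$ that $(\tau\beta)^jH^0(S,L)$ lifts to $H^0(Y,L+T_j)$. So $S$ is never a fixed component of $|L+T_j|$.

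If $S$ were exceptional, the spaces $H^0(Y,L+T_j)$ would stabilize, and $S$ would be fixed for large $j$. Hence $S_X=\pi(S)$ is a divisor, and $\pi_*L+jrc\,S_X\sim D_j$ with $D_j$ effective and not containing $S_X$.

Finally, write $N\sim_{\mathbb Q}A_1+\lambda S_X+R$, where $A_1$ is ample, $\lambda\ge0$, and $R$ is effective and does not contain $S_X$. With $\delta=\lambda/(jrc)$ we get
$$N\sim_{\mathbb Q}(A_1-\delta\pi_*L)+\delta D_j+R .$$
The sheaf $\mathcal O_X(mA_1-\pi_*L)$ is globally generated for some $m$. So for large $j$, the first term is also $\mathbb Q$-linearly equivalent to an effective divisor not containing $S_X$. ∎

**Theorem 7.** $\mathrm{CH}_0(Y)=\mathbb Z$.

*Proof.* Let $f:Y^\circ\to Z$ be the quotient from (Q). A general complete intersection curve in $X$ avoids the singular locus and is $K_X$-negative. By (M), $X$ is uniruled, so $\dim Z\le2$.

*Suppose $\dim Z=2$.* A prime divisor dominating $Z$ is not uniruled, since a rational curve through a very general point of it would meet a very general fibre without lying in it. By Lemma 6, the exceptional locus of $\pi$ does not dominate $Z$. Shrinking $Z$, we may regard $Y^\circ$ as an open subset of the smooth locus of $X$.

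Let $H\subset X$ be a prime divisor lying over a curve in $Z$. It misses the general fibre. Fix a rational $\varepsilon\in(0,1)$ with $A_X\cdot R\ge6\varepsilon$ for every curve $R\subset X$. The supremum of those $t$ for which $A_X-tH$ is big is positive and finite. Choose a rational $t$ just below it, so that
$$N=A_X-tH\ \text{ is big},\qquad N-\tfrac\varepsilon2A_X\ \text{ is not big}.\tag{4}$$

Apply Lemma 6 to the finitely many fixed components of one nonempty system $|m_0N|$ that dominate $Z$. This gives a multiple $m$ of $m_0$ such that no fixed component of $|mN|$ dominates $Z$. Let $\mu:V\to X$ be a projective resolution on which the moving part of $|mN|$ becomes a base point free divisor $mP$.

Subsets of dimension at most one cannot dominate $Z$. So a general fibre of $f$ misses both the base locus of $|mN|$ and the locus over which $\mu$ is not an isomorphism. Every curve $R$ in such a fibre therefore satisfies
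$$P\cdot R=N\cdot R=A_X\cdot R\ge6\varepsilon .$$
This applies to every rational curve through a very general point. By (M), $P+\varepsilon K_V$ is pseudoeffective, so $P+\varepsilon K_V+\frac\varepsilon2\mu^*A_X$ is big. Its pushforward
$$\mu_*P-\varepsilon\Delta-\tfrac\varepsilon2A_X$$
is then big as well. Since $N-\mu_*P$ is $\mathbb Q$-linearly equivalent to an effective divisor, this contradicts (4).

*Suppose $\dim Z=1$.* A rational map from a smooth variety to a smooth projective curve of positive genus is a morphism. So by Lemma 5 we may take $Z$ open in $\mathbb P^1$.

Choose a curve in $Y$ dominating $Z$, and let $d$ be the degree of its normalization $\Gamma$ over $\mathbb P^1$. The fibres of $f$ are rationally chain connected. Hence, for general $y\in Y$, the class $d[y]$ equals the image of the fibre of $\Gamma\to\mathbb P^1$ over $f(y)$. This class is independent of $y$.

The points of any dense open set generate $\mathrm{CH}_0(Y)$, so $d$ kills the subgroup of degree zero. That subgroup is divisible, being generated by images of Jacobians of curves. Hence it is zero.

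*If $\dim Z=0$,* then $Y$ is rationally chain connected and the assertion is clear. ∎

## 6. Proof of Theorem 1

The set $X(\mathbb F_q)$ is finite, so one good resolution $\pi:Y\to X$ satisfies the hypothesis of Theorem 4 at all of its points. Summing over these points gives
$$\#X(\mathbb F_q)\equiv\#Y(\mathbb F_q)\pmod q .$$
The variety $Y$ is geometrically connected, and $\pi$ remains good over an uncountable algebraically closed extension of $\mathbb F_q$. By Theorem 7 and (E), $\#Y(\mathbb F_q)\equiv1\pmod q$. ∎

## References

[ABL] E. Arvidsson, F. Bernasconi, J. Lacini, *On the Kawamata–Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic*, Compos. Math. 158 (2022).

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).

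[BK] F. Bernasconi, J. Kollár, *Vanishing theorems for threefolds in characteristic $p>5$*, Int. Math. Res. Not. (2023); arXiv:2012.08343.

[CJS] V. Cossart, U. Jannsen, S. Saito, *Desingularization: Invariants and Strategy*, Lecture Notes in Math. 2270, Springer, 2020.

[CP] V. Cossart, O. Piltant, *Resolution of singularities of threefolds in positive characteristic I, II*, J. Algebra 320 (2008) and 321 (2009).

[Es] H. Esnault, *Varieties over a finite field with trivial Chow group of 0-cycles have a rational point*, Invent. Math. 151 (2003).

[FL] M. Fulger, B. Lehmann, *Zariski decompositions of numerical cycle classes*, J. Algebraic Geom. 26 (2017).

[GNT] Y. Gongyo, Y. Nakamura, H. Tanaka, *Rational points on log Fano threefolds over a finite field*, J. Eur. Math. Soc. 21 (2019); arXiv:1512.05003.

[HM] C. Hacon, J. McKernan, *On Shokurov's rational connectedness conjecture*, Duke Math. J. 138 (2007).

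[HW1] C. Hacon, J. Witaszek, *On the relative minimal model program for threefolds in low characteristics*, Peking Math. J. 5 (2022).

[HW2] C. Hacon, J. Witaszek, *The minimal model program for threefolds in characteristic five*, Duke Math. J. 171 (2022); arXiv:1911.12895.

[JLR] E. Jovinelly, B. Lehmann, E. Riedl, *Globally $F$-regular varieties are rationally chain connected*, arXiv:2611.25068.

[Ko1] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[Ko2] J. Kollár, *Relative MMP without $\mathbb Q$-factoriality*, Electron. Res. Arch. 29 (2021).

[Pa] M. Păun, *Siu's invariance of plurigenera: a one-tower proof*, J. Differential Geom. 76 (2007).

[Sc] K. Schwede, *A canonical linear system associated to adjoint divisors in characteristic $p>0$*, J. Reine Angew. Math. 696 (2014).

[Sh] V. V. Shokurov, *Prelimiting flips*, Proc. Steklov Inst. Math. 240 (2003).

[Si] Y.-T. Siu, *Invariance of plurigenera*, Invent. Math. 134 (1998).

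[Ta] H. Tanaka, *Minimal model program for excellent surfaces*, Ann. Inst. Fourier 68 (2018); arXiv:1608.07676.
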